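# Multitriangulations of the half-cylinder form a sphere

Claude

*Autonomous unpublished manuscript*

**Abstract.** Solotko, Tung, Yang and Zhang proved that the complex of 2-triangulations of the half-cylinder with $n$ marked points is a pure weak pseudomanifold. We prove that, for every $k$, the complex of $k$-triangulations is a piecewise linear sphere with $\binom{2n-2}{n-1}^k$ facets, and we compute its $h$-polynomial. We deduce their star decomposition, maximal lifting and bijection conjectures for the half-cylinder. We then extend the enumeration and the uniqueness of flips to $k$-triangulations of a polygon invariant under an arbitrary rotation. This proves the cyclic sieving conjecture for multitriangulations.

## 1. Introduction

Fix $n,k\ge 1$. The half-cylinder $\mathcal C_n$ is an annulus with $n$ marked points on one boundary circle. We work in its universal cover, whose marked points are the integers.

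An *edge* is a pair $[a,b]$ of integers with $a<b$, and its *length* is $b-a$. An *$r$-crossing* is a set of $r$ pairwise crossing edges, that is, edges $[a_i,b_i]$ with
$$a_1<\dots<a_r<b_1<\dots<b_r .$$
An *arc* is an orbit of edges under translation by $n$. A *$k$-triangulation of $\mathcal C_n$* is a set of edges that is maximal among the $n$-periodic sets with no $(k+1)$-crossing. These are the weak $k$-triangulations of [STYZ], except that we retain the edges of length less than $k$.

An edge of length at most $k$ lies in no $(k+1)$-crossing. An edge of length greater than $kn$ forms one with its translates. The arcs of the remaining lengths are called *relevant*. Let $\Delta_{\mathcal C_n,k}$ be the simplicial complex of sets of relevant arcs with no $(k+1)$-crossing.

A *$k$-star* on vertices $z_0<\dots<z_{2k}$ consists of the edges joining $z_i$ to $z_{i+k}$, with indices modulo $2k+1$. Order the edges at a vertex $v$ linearly by their other endpoints, in the order $v+1,v+2,\dots,v-2,v-1$. An *angle* of a set $T$ of edges is a pair of consecutive edges of $T$ at some vertex. The same definitions apply in a convex polygon, where length means cyclic distance.

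### Previous results

For $k=1$, the complex $\Delta_{\mathcal C_n,1}$ is Simion's type B associahedron [Si]. Multitriangulations of surfaces were introduced by Lepoutre and Pilaud [Le, Part III], following the work of Pilaud and Santos on polygons [PS].

The best previous result for the half-cylinder is due to Solotko, Tung, Yang and Zhang [STYZ, STYZ2]: $\Delta_{\mathcal C_n,2}$ is pure and a weak pseudomanifold. They also prove the case $k=2$ of Theorem B below, with $d=4$ in part (a). For $k\geq3$ they leave even purity as a conjecture. They conjecture sphericity and the number of facets for all $k\ge2$.

### New results

**Theorem A.** *For all $n,k\geq 1$, the complex $\Delta_{\mathcal C_n,k}$ is a piecewise linear (PL) sphere of dimension $k(n-1)-1$, with $h$-polynomial*
$$\left(\sum_{i=0}^{n-1}\binom{n-1}{i}^2t^i\right)^{k}.$$
*In particular, $\mathcal C_n$ has exactly $\binom{2n-2}{n-1}^k$ $k$-triangulations. Each has $k(n-1)$ relevant arcs, and each of these arcs has a unique flip. The flip graph is connected and regular.*

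**Theorem B.**

(a) *For $d\in\{2k,2k+1\}$, reduction modulo $dn$ is a bijection from the $k$-triangulations of $\mathcal C_n$ to the $k$-triangulations of the $dn$-gon that are invariant under rotation by $n$ steps.*

(b) *A $k$-triangulation $T$ of $\mathcal C_n$ contains exactly $n-1$ $k$-stars up to translation by multiples of $n$. Every angle of $T$ whose edges both have length at least $k$, and do not both have length $kn$, lies in a unique $k$-star of $T$.*

(c) *Adding to $T$ a single new edge of length at most $kn$ creates a $(k+1)$-crossing.*

These two theorems prove Conjectures 3.8, 3.9, 4.4, 4.5, 6.7, 6.8 and 6.9 of [STYZ]. By Theorem B(a), the half-cylinder describes rotational symmetry of order $2k$ or $2k+1$. Our last result treats every order. Write $[j]_q=1+q+\dots+q^{j-1}$.

**Theorem C.** *Let $m\ge 2k+1$, and let $g$ be the rotation of the $m$-gon by $s$ steps.*

(a) *The number of $g$-invariant $k$-triangulations is the value at $q=e^{2\pi\mathrm i s/m}$ of the polynomial*
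$$\operatorname{Cat}_{m,k}(q)=\prod_{1\le i\le j<m-2k}\frac{[i+j+2k]_q}{[i+j]_q}.$$

(b) *Let $G$ be an invariant $k$-triangulation and $O\subseteq G$ a $\langle g\rangle$-orbit of edges of length greater than $k$. Then exactly one other invariant $k$-triangulation contains $G\setminus O$.*

Part (a) is the cyclic sieving conjecture for multitriangulations; see [SeS] and [CLS]. It was known for $k=1$ [RSW], and the count for the half-turn is in [RuS]. To our knowledge the general case was open. Cyclic sieving for the equinumerous staircase plane partitions is treated in the recent paper [HKP], which we do not use.

We do not address polytopality, or the conjectures of [STYZ] for arbitrary surfaces.

## 2. Peeling, and the proof of Theorem A

We put nonnegative weights on edges and remove one layer of crossings at a time. The operation is a periodic, piecewise linear form of Viennot's shadow construction [V] and Fulton's matrix-ball construction [F, §4.2]. For related skew and cylindric correspondences see [SaS, La]. We prove everything we need.

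Let $W$ be the set of $n$-periodic functions $w$ from edges to $\mathbb R_{\ge0}$ that vanish on all sufficiently long edges. Put
$$|w|=\sum_{0\le a<n}\ \sum_{b>a}w(a,b).$$
Let $W_k\subseteq W$ consist of the functions whose support has no $(k+1)$-crossing. In particular $W_0=\{0\}$.

For $w\in W$, define its *height* $u\in W$ by downward induction on length:
$$u(a,b)=w(a,b)+\max\{u(a-1,b),\,u(a,b+1)\}.\tag{1}$$
Call a function on edges *monotone* if it weakly decreases when the interval $[a,b]$ is enlarged. Then (1) is a bijection from $W$ to the set of monotone elements of $W$. Define
$$w^\flat(a,b)=\min\{u(a-1,b),\,u(a,b+1)\}-u(a-1,b+1),\tag{2}$$
and, for $a\in\mathbb Z/n$,
$$\alpha_a=u(a,a+1)-u(a-1,a+1),\qquad \beta_a=u(a-1,a)-u(a-1,a+1).\tag{3}$$
By monotonicity and periodicity, $w^\flat\in W$, and $(\alpha,\beta)$ lies in the $(2n-1)$-dimensional cone
$$K=\Big\{(\alpha,\beta)\in\mathbb R_{\ge0}^n\times\mathbb R_{\ge0}^n:\ \sum_a\alpha_a=\sum_a\beta_a\Big\}.$$

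We also use the nonnegative increments
$$X(a,b)=u(a,b)-u(a-1,b),\qquad Y(a,b)=u(a,b)-u(a,b+1).$$
Directly from (1) and (2),
$$w(a,b)=\min\{X(a,b),Y(a,b)\},\qquad w^\flat(a,b)=\min\{X(a,b+1),Y(a-1,b)\},\tag{4}$$
$$w(a,b)-w^\flat(a,b)=X(a,b)-X(a,b+1)=Y(a,b)-Y(a-1,b).\tag{5}$$

**Lemma 1.** *The map $w\mapsto((\alpha,\beta),w^\flat)$ is a bijection $W\to K\times W$. It restricts to a bijection on integer points, and $|w|=\sum_a\alpha_a+|w^\flat|$.*

*Proof.* Let $(\alpha,\beta)\in K$ and $w^\flat\in W$ be given. Since $\sum_a(\alpha_a-\beta_a)=0$, the equations (3) have a periodic solution $u$ on the edges of lengths 1 and 2, unique up to an additive constant. Equation (2), solved for $u(a-1,b+1)$, extends $u$ uniquely to all longer edges. The extension is periodic, and it is monotone because $\alpha,\beta,w^\flat\geq0$. Changing the additive constant changes all values of $u$ by that constant.

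Write $u_\ell(a)=u(a,a+\ell)$. As $w^\flat$ vanishes on long edges, for all large $\ell$ we have
$$u_{\ell+1}(a)=\min\{u_\ell(a),u_\ell(a+1)\}.$$
By periodicity, $n-1$ such steps produce a constant function, which then never changes. So exactly one choice of the additive constant makes $u$ vanish on long edges. This $u$ is nonnegative by monotonicity, and is therefore the height of a unique $w\in W$. This proves bijectivity.

An integral $w$ has integral image. Conversely, if the image is integral, then all differences of values of $u$ are integers, so $u$ and $w$ are integral.

Finally, summing (5) over $b>a$ gives $\sum_{b}(w(a,b)-w^\flat(a,b))=X(a,a+1)=\alpha_a$. ∎

**Lemma 2.** *For $r\ge1$, the support of $w$ contains an $(r+1)$-crossing if and only if the support of $w^\flat$ contains an $r$-crossing.*

*Proof.* By (5), if $w^\flat(x,y)=0$ then $X(x,y)\ge X(x,y+1)$ and $Y(x,y)\ge Y(x-1,y)$. If $w(x,y)=0$, both inequalities hold in the reverse direction. Together with (4), this gives three statements. In the first two, $a<a'<b<b'$.

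(i) *If $w(a,b),w(a',b')>0$, then $w^\flat(x,y)>0$ for some $a<x\le a'$ and $b\le y<b'$.*

Otherwise $Y(a'-1,b)\ge Y(a,b)>0$ and $X(a',b+1)\ge X(a',b')>0$. Then $w^\flat(a',b)>0$, a contradiction.

(ii) *If $w^\flat(a,b),w^\flat(a',b')>0$, then $w(x,y)>0$ for some $a\le x<a'$ and $b<y\le b'$.*

Otherwise $X(a,b')\ge X(a,b+1)>0$ and $Y(a,b')\ge Y(a'-1,b')>0$. Then $w(a,b')>0$, a contradiction.

(iii) *If $w^\flat(a,b)>0$, then $w(x,b)>0$ for some $x<a$, and $w(a,y)>0$ for some $y>b$.*

Otherwise $Y(x,b)\ge Y(a-1,b)>0$ for all $x<a$, or $X(a,y)\ge X(a,b+1)>0$ for all $y>b$. Both are impossible, because $u$ vanishes on long edges.

Given an $(r+1)$-crossing in the support of $w$, apply (i) to its $r$ consecutive pairs. The resulting edges form an $r$-crossing in the support of $w^\flat$.

Conversely, let $[a_1,b_1],\dots,[a_r,b_r]$ be a crossing in the support of $w^\flat$. Apply (ii) to its $r-1$ consecutive pairs, and use (iii) to find edges $[x,b_1]$ with $x<a_1$ and $[a_r,y]$ with $y>b_r$. These $r+1$ edges form a crossing in the support of $w$. ∎

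*Proof of Theorem A.* For $n=1$ the complex is $\{\varnothing\}$, the $(-1)$-sphere, so assume $n\ge2$.

By Lemmas 1 and 2, peeling is a bijection $W_k\to K\times W_{k-1}$. Iterating gives a bijection
$$\Phi:W_k\longrightarrow K^k .$$
It is a bijection on integer points, and it carries $|w|$ to the sum of all $\alpha$-coordinates. All functions involved vanish on edges longer than $kn$. Hence $\Phi$ is computed by finitely many additions, subtractions, maxima and minima, so it is continuous and piecewise linear.

Write $\Delta=\Delta_{\mathcal C_n,k}$. Let $\sigma$ be the simplex on the $kn$ arcs of length at most $k$. The slice $|w|=1$ of $W_k$ is the standard geometric realization of the join $\sigma*\Delta$. Its image under $\Phi$ is a convex polytope of dimension $k(2n-1)-1$.

A PL bijection between compact polyhedra is a PL homeomorphism, so $\sigma*\Delta$ is a PL ball. The link of a face in a PL ball is a PL sphere or a PL ball [RoS, Ch. 2]. Thus $\Delta$, the link of $\sigma$, is a PL sphere or ball of dimension $k(n-1)-1$.

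Now count the integer points of $W_k$ with weight $t^{|w|}$. Grouping them by support gives
$$\sum_{F\in\sigma*\Delta}\Big(\frac t{1-t}\Big)^{|F|}=\frac{h_\Delta(t)}{(1-t)^{k(2n-1)}}.$$
By $\Phi$, the same series is the $k$-th power of
$$\sum_{j\ge0}\binom{j+n-1}{n-1}^2t^j=\frac{\sum_{i}\binom{n-1}{i}^2t^i}{(1-t)^{2n-1}}.$$
The last identity is Euler's transformation of ${}_2F_1(n,n;1;t)$. This proves the formula for $h_\Delta$.

The coefficient of $t^{k(n-1)}$ in $h_\Delta$ is 1. Up to sign, it is the reduced Euler characteristic of $\Delta$. So $\Delta$ is not a ball, and is therefore a sphere. It has $h_\Delta(1)=\binom{2n-2}{n-1}^k$ facets. The remaining assertions hold in every PL sphere. ∎

## 3. Wrapping onto a polygon, and the proof of Theorem B

We use the following results of Pilaud and Santos for the $m$-gon, $m\ge2k+1$. From now on, "star" means $k$-star and "crossing-free" means having no $(k+1)$-crossing.

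* **(P1)** The $k$-triangulations are exactly the crossing-free sets with $k(2m-2k-1)$ edges. Each contains exactly $m-2k$ stars [PS, Cor. 4.4]. This also holds, trivially, for $m=2k$.
* **(P2)** Let $G$ be a $k$-triangulation. Every angle of a star in $G$ is an angle of $G$. Every angle of $G$ whose edges both have length at least $k$ lies in exactly one star of $G$ [PS, Lemma 3.1, Thm. 4.1].
* **(P3)** Taking the common bisector is a bijection from unordered pairs of distinct stars of $G$ to the edges not in $G$ [PS, Thm. 3.5, Cor. 4.3]. By its definition, it commutes with rotations.

The next lemma uses the longest-edge idea of [STYZ, Lemma 3.2].

**Lemma 3.** *Let $T$ be a periodic crossing-free set, and suppose $[0,\ell]$ is a longest edge of $T$. If $[a_1,b_1],\dots,[a_c,b_c]$ is a $c$-crossing in $T$, with $c\geq1$, then at most $k-c$ multiples of $n$ lie strictly between $a_c$ and $b_1$.*

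*Proof.* For each such multiple $x$, the edge $[x,x+\ell]$ is in $T$, and $x+\ell>a_c+\ell\ge b_c$. Adding all these edges to the given crossing yields a crossing, which has at most $k$ edges. ∎

**Lemma 4.** *Let $d\ge2k$ and $m=dn$. Let $T$ be a periodic set of edges of length at most $kn$, and let $\widehat T$ be its reduction modulo $m$. Then $T$ is crossing-free if and only if $\widehat T$ is.*

*Proof.* A $(k+1)$-crossing in $T$ satisfies
$$b_{k+1}-a_1<(b_1-a_1)+(b_{k+1}-a_{k+1})\le m,$$
so it reduces to a $(k+1)$-crossing in $\widehat T$.

Conversely, suppose that $T$ is crossing-free and $\widehat T$ has a $(k+1)$-crossing. Translate $T$ so that a longest edge starts at $0$. List the integers that reduce to endpoints of the crossing as $\dots<z_0<z_1<\cdots$, so that $z_{i+2k+2}=z_i+m$. Put $e_i=[z_i,z_{i+k+1}]$. For each $i$, at least one of $e_i$ and $e_{i+k+1}$ is in $T$. We can therefore choose $J\subseteq\mathbb Z$ such that $e_i\in T$ for $i\in J$, and
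$$i\in J\iff i+k+1\notin J .$$

Let $\dots<j_0<j_1<\cdots$ be the integers $j$ such that exactly one of $j,j+1$ is in $J$. Number them so that $J$ is the union of the integer intervals $(j_{s-1},j_s]$ with $s$ even. Translation by $k+1$ preserves this list and exchanges $J$ with its complement. Hence there is an odd $r\ge1$ with $j_{s+r}=j_s+k+1$ for all $s$.

Let $s$ be even and put $c_s=j_s-j_{s-1}\le k+1$. The edges $e_i$ with $j_{s-1}<i\le j_s$ form a $c_s$-crossing in $T$. Its last left endpoint is $z_{j_s}$, and its first right endpoint is $z_{j_{s+r-1}+1}$. Writing $N_s=\lfloor z_{j_s}/n\rfloor$, Lemma 3 gives
$$N_{s+r-1}-N_s\le k-c_s .$$
Sum over $s=0,2,\dots,2r-2$. We have $N_{s+2r}=N_s+d$, and these $c_s$ add up to $k+1$. Therefore
$$\frac{d(r-1)}2\le rk-(k+1)=k(r-1)-1,$$
which contradicts $d\ge2k$. ∎

*Proof of Theorem B(a).* Put $m=dn$. If an edge of the $m$-gon has length $\ell$ with $kn<\ell\le m/2$, then its rotations by $0,n,\dots,kn$ steps form a $(k+1)$-crossing. Together with Lemma 4, this shows that $T\mapsto\widehat T$ is an isomorphism, for inclusion, between periodic crossing-free sets and invariant crossing-free sets.

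It remains to show that $\widehat T$ is a $k$-triangulation of the polygon when $T$ is maximal. By Theorem A, $T$ has $k(2n-1)$ arcs.

If $d=2k+1$, then $|\widehat T|=(2k+1)k(2n-1)=k(2m-2k-1)$, and (P1) applies.

If $d=2k$, let $\lambda$ be the number of arcs of $T$ of length $kn$. Each gives $k$ diameters, while every other arc gives $2k$ edges. So $|\widehat T|=k(2m-2k-\lambda)$, and (P1) forces $\lambda\ge1$. Diameters cross pairwise, so $k\lambda\le k$. Hence $\lambda=1$, and (P1) applies again. ∎

*Proof of Theorem B(b).* Take $m=(2k+1)n$. All lengths in $T$ are less than $m/2$, so reduction identifies the edges and angles of $T$ at $v$ with those of $\widehat T$ at $v \bmod m$.

Call an angle *outer* if, in $T$, one of its edges goes left from the vertex and the other goes right. Each vertex has exactly one outer angle, so $\widehat T$ has $m$ of them.

Let $Z$ be a star of $\widehat T$. List the integers over its vertices in increasing order as $z_i$, with $z_{i+2k+1}=z_i+m$. Call $i\in\mathbb Z/(2k+1)$ *positive* if $[z_i,z_{i+k}]\in T$, and *negative* if $[z_{i-k-1},z_i]\in T$. Exactly one of these holds.

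The two edges of $Z$ at $z_i$ correspond to the indices $i-k$ and $i$. They are not both negative, since $z_{i+k+1}-z_{i-k-1}>m>2kn$. They are both positive exactly when the angle at $z_i$ is outer. The cyclic sequence $0,k,2k,\dots$ has odd length, so its signs cannot alternate throughout. Thus every star has at least one outer angle.

Since $\lambda=1$, the edges of length $kn$ form a star $Z_0$, all $2k+1$ of whose angles are outer. By (P1) and (P2), the other $m-2k-1$ stars share the other $m-2k-1$ outer angles. Hence each $Z\ne Z_0$ has exactly one.

Number the vertices of such a $Z$ so that its outer angle is at $z_k$. The signs then alternate along $k,2k,\dots,(2k+1)k$. So $0,\dots,k$ are positive and $k+1,\dots,2k$ are negative. This says precisely that the star on $z_0<\dots<z_{2k}$ is contained in $T$.

Conversely, a star of $T$ has $z_{2k}-z_0\le2kn<m$. It therefore reduces to a star of $\widehat T$ whose only outer angle is at $z_k$. Thus the stars of $T$, up to translation by multiples of $m$, correspond bijectively to the stars $Z\neq Z_0$. There are $(2k+1)(n-1)$ of these, which gives $n-1$ stars up to translation by multiples of $n$.

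Finally, an angle as in the statement reduces, by (P2), to an angle of a unique star $Z\ne Z_0$. Exactly one lift of $Z$ passes through the vertex of the angle. ∎

*Proof of Theorem B(c).* Let $e=[v,x]\notin T$ have length at most $kn$. Its length exceeds $k$. In the order of edges at $v$, it lies strictly between the two edges of an angle of $T$. Both have length at least $k$, and one is shorter than $e$. By (b), this angle lies in a star.

Label the vertices of this star cyclically as $s_0=v,s_1,\dots,s_{2k}$. Then $x$ lies strictly between $s_k$ and $s_{k+1}$ in the cyclic order. The edge $e$ and the edges joining $s_i$ to $s_{i+k}$, for $1\le i\le k$, cross pairwise. ∎

## 4. Arbitrary rotations, and the proof of Theorem C

We compute the trace of a rotation on a Pfaffian ring in two ways. A related use of symplectic invariant theory, for crossing-free matchings, is due to Rubey and Westbury [RW].

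Put $M=m-2k$. Let $e_1,\dots,e_m$ be a basis of $U=\mathbb C^m$. Let $S=\operatorname{Sym}(\Lambda^2U)$, the polynomial ring in the variables $x_{ij}=e_i\wedge e_j$ for $i<j$. These variables correspond to the edges of the $m$-gon. Let $I$ be the ideal generated by the Pfaffians of the principal submatrices of size $2k+2$, and put $R=S/I$. We use two further known results.

* **(P4)** For a suitable term order, the initial ideal of $I$ is generated by the monomials of the $(k+1)$-crossings [JW, Thm. 2.1].
* **(P5)** The crossing-free sets of edges of length greater than $k$ in the $m$-gon form a PL sphere; see [JW, Prop. 2.2].

By (P4), the monomials with crossing-free support form a basis of $R$. Also $I$ is radical, so it is the ideal of the variety $V$ of alternating forms of rank at most $2k$. In particular, $I$ is stable under $GL(U)$.

Define $\rho\in GL(U)$ by $\rho e_i=e_{i+1}$ for $i<m$ and $\rho e_m=-e_1$. It permutes the $x_{ij}$, without signs, as rotation by one step permutes the edges. Its eigenvalues are the $m$ odd powers of $\xi=e^{\pi\mathrm i/m}$.

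Choose an eigenbasis with $\rho v_i=\xi^{2i-2k-1}v_i$ for $1\leq i\leq m$. Give the coordinate $y_{ij}=v_i\wedge v_j$ degree 1 and *weight*
$$\omega_{ij}=i+j-2k-1 .$$
Then $R$ is graded by degree and weight, and $\rho$ acts on weight $\omega$ by $\xi^{2\omega}$. Let $H(t,q)$ be the Hilbert series of $R$, with $t$ recording degree and $q$ recording weight. Define
$$Q(t,q)=H(t,q)\prod_{1\le i<j\le m}(1-tq^{\omega_{ij}}),\qquad D(t,q)=\prod_{1\le i<j\le M}(1-tq^{i+j-1}).$$

**Lemma 5.** *The quotient $P=Q/D$ lies in $\mathbb Z[t,q^{\pm1}]$, and $P(1,q)=\operatorname{Cat}_{m,k}(q)$.*

*Proof. Polynomiality.* Let $B$ be the set of pairs with $k<i<j\le m-k$. Then $D=\prod_{B}(1-tq^{\omega_{ij}})$, so
$$P=H\prod_{(i,j)\notin B}(1-tq^{\omega_{ij}}).$$
Let $\mu_p$ be the number of pairs $i<j$ with $i+j=p$. Exactly $\min(k,\mu_p)$ of them lie outside $B$. So the linear forms
$$L_{p,r}=\sum_{i<j,\ i+j=p}i^{\,r}y_{ij},\qquad 0\le r<\min(k,\mu_p),$$
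have the same multiset of weights as the pairs outside $B$.

We claim that their only common zero on $V$ is the origin. Given a nonzero point of $V$, take the least $p$ for which some $y_{ij}$ with $i+j=p$ is nonzero. Suppose there are $c$ such nonzero entries with $i<j$. The principal submatrix on their $2c$ indices is zero above its antidiagonal and nonzero on it. It is thus invertible, so $c\le\min(k,\mu_p)$. By the Vandermonde determinant, some $L_{p,r}$ with $r<c$ is nonzero at the point. This proves the claim.

Consequently $R$ is a finitely generated module over the polynomial ring in the $L_{p,r}$. The Hilbert–Serre theorem gives $P\in\mathbb Z[t,q^{\pm1}]$.

*The value at $t=1$.* The polynomial $Q$ is the alternating sum of the bigraded ranks in a finite free resolution of $R$ over $S$. Let $z\in V$ be the point with $y_{i,2k+1-i}=1$ for $1\le i\le k$ and all other coordinates zero. The nonzero coordinates have weight 0, so the maximal ideal $\mathfrak m$ of $z$ is homogeneous for weight. Tensoring the resolution with $S/\mathfrak m$ shows that $Q(1,q)$ is the weight-graded Euler characteristic of $\operatorname{Tor}^S_\bullet(R,S/\mathfrak m)$.

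Write
$$(y_{ij})=\begin{pmatrix}A&C\\-C^{\top}&E\end{pmatrix},$$
where $A$ has size $2k$. Its determinant has weight 0 and is nonzero at $z$. We may therefore compute these Tor groups after inverting $\det A$.

Where $A$ is invertible, $V$ is defined by the vanishing of the Schur complement $E+C^{\top}A^{-1}C$. Its entries above the diagonal are homogeneous of weights $\omega_{ij}$, for $2k<i<j\le m$. They can replace the corresponding $y_{ij}$ as polynomial variables. Hence they form a regular sequence generating the localization of $I$, and their Koszul complex gives
$$Q(1,q)=\prod_{2k<i<j\le m}(1-q^{\omega_{ij}})=\prod_{1\le i<j\le M}(1-q^{i+j-1+2k}).$$
Divide by $D(1,q)$ and replace $j$ by $j+1$. ∎

Now let $g$ be rotation by $s$ steps, let $d$ be its order, and put $\eta=\xi^{2s}$, a primitive $d$-th root of unity. Below, $O$ ranges over $\langle g\rangle$-orbits of edges, and $\overline G$ is the set of edges not in $G$.

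The map $\rho^s$ permutes the monomial basis of $R$. Its graded trace is therefore the generating function of the fixed monomials:
$$H(t,\eta)=\sum_G\ \prod_{O\subseteq G}\frac{t^{|O|}}{1-t^{|O|}},$$
where $G$ ranges over all invariant crossing-free sets. Computing $\det(1-t\rho^s)$ on $\Lambda^2U$ in our two bases gives $\prod_{i<j}(1-t\eta^{\omega_{ij}})=\prod_O(1-t^{|O|})$. Hence
$$P(t,\eta)=\sum_G t^{|G|}\,\frac{\prod_{O\subseteq\overline G}(1-t^{|O|})}{D(t,\eta)}.\tag{6}$$
The denominator vanishes at $t=1$ to order
$$N=\#\{1\le i<j\le M:\ i+j\equiv1 \pmod d\}.$$

**Lemma 6.** *Let $G$ be an invariant crossing-free set.*

(a) *If $G$ is a $k$-triangulation, then $\prod_{O\subseteq\overline G}(1-t^{|O|})=D(t,\eta)$. In particular, $\overline G$ has exactly $N$ orbits.*

(b) *Otherwise $\overline G$ has more than $N$ orbits.*

*Proof.* We use two observations. First, a nontrivial rotation fixes an edge only if it is the half-turn and the edge is a diameter. Second, (P1) gives
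$$|\overline G|\ge\binom m2-k(2m-2k-1)=\binom M2,$$
with equality exactly for $k$-triangulations.

(a) We first show that $d$ divides $M$ or $M-1$. If $\langle g\rangle$ acts freely on the $M$ stars of $G$, then $d\mid M$. Otherwise some $g'\ne1$ in $\langle g\rangle$ fixes a star $Z$. The order of $g'$ divides $2k+1$, so $g'$ fixes no edge. Since $g'$ also fixes $gZ$, (P3) forces $gZ=Z$. Thus $d\mid 2k+1$, and so $d\mid M-1$.

It suffices to prove that the permutation representation on $\overline G$ has the same character as the representation in which $g$ has eigenvalues $\eta^{i+j-1}$, for $1\le i<j\le M$. Let $\theta=\eta^a$ have order $e$. We must show that $g^a$ fixes exactly
$$\sum_{1\le i<j\le M}\theta^{i+j-1}=\left.q^2\,\frac{(1-q^M)(1-q^{M-1})}{(1-q)(1-q^2)}\right|_{q=\theta}$$
edges of $\overline G$.

For $e=1$, both numbers are $\binom M2$. For $e>2$, both are zero, because $e$ divides $M$ or $M-1$. For $e=2$, the integer $M$ is even and the displayed value is $M/2$. The half-turn fixes no star, since a star has an odd number of vertices. So it fixes exactly $M/2$ unordered pairs of stars, and by (P3) exactly $M/2$ edges of $\overline G$.

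(b) Put $\varepsilon=1$ if $d$ is odd and $\varepsilon=0$ if $d$ is even. Let $o$ be the number of orbits in $\overline G$. If $d$ is odd, then $do=|\overline G|$. If $d$ is even, then $do=|\overline G|+\delta$, where $\delta\ge m/2-k=M/2$ is the number of diameters in $\overline G$. As $|\overline G|>\binom M2$, in both cases
$$2do>M(M-\varepsilon).$$

Write $M=ad+r$ with $0\le r<d$. The number of ordered pairs in $\{1,\dots,M\}^2$ with $i+j\equiv1\pmod d$ is $a^2d+2ar+\max(0,2r-d)$. Removing those with $i=j$ gives
$$2N=a^2d+2ar-\varepsilon a+\max(0,\,2r-d-\varepsilon).$$
Therefore
$$M(M-\varepsilon)-2dN=\min\{r(r-\varepsilon),\ (d-r)(d-r+\varepsilon)\}\ge0 .$$
Combining the two inequalities gives $o>N$. ∎

*Proof of Theorem C.* (a) Let $t\to1$ in (6). By Lemma 6, each invariant $k$-triangulation contributes 1, and every other term tends to 0. By Lemma 5, the left side tends to $\operatorname{Cat}_{m,k}(\eta)$.

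(b) The complement of $G\setminus O$ has $N+1$ orbits. By Lemma 6, every invariant crossing-free set that strictly contains $G\setminus O$ is a $k$-triangulation, obtained by adding one orbit.

Let $\Lambda$ be the link of $G\setminus O$ in the complex of crossing-free sets. By (P5), $\Lambda$ is a sphere. By the previous paragraph, each nonempty invariant face of $\Lambda$ is a facet consisting of a single orbit. So the fixed points of $g$ on $\Lambda$ are exactly the barycenters of these facets.

For a simplicial map of finite order, the Euler characteristic of the fixed set equals the Lefschetz number. On a sphere this number is 0 or 2. Since $O$ is an invariant facet, there are exactly two. ∎

## References

[CLS] C. Ceballos, J.-P. Labbé, C. Stump, *Subword complexes, cluster complexes, and generalized multi-associahedra*, J. Algebraic Combin. 39 (2014), 17–51.

[F] W. Fulton, *Young Tableaux*, Cambridge University Press, 1997.

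[HKP] S. Hopkins, J. Kim, S. Pfannerer, *Cyclic sieving for staircase plane partitions via crystals and electrical networks*, arXiv:2607.14028.

[JW] J. Jonsson, V. Welker, *A spherical initial ideal for Pfaffians*, Illinois J. Math. 51 (2007). Numbering as in arXiv:math/0601335.

[La] R. Langer, *Enumeration of cylindric plane partitions, Part II*, arXiv:1209.1807.

[Le] M. Lepoutre, *Blossoming bijections, multitriangulations: What about other surfaces?*, PhD thesis, 2019.

[PS] V. Pilaud, F. Santos, *Multitriangulations as complexes of star polygons*, Discrete Comput. Geom. 41 (2009), 284–317. Numbering as in arXiv:0706.3121.

[RSW] V. Reiner, D. Stanton, D. White, *The cyclic sieving phenomenon*, J. Combin. Theory Ser. A 108 (2004), 17–50.

[RoS] C. Rourke, B. Sanderson, *Introduction to Piecewise-Linear Topology*, Springer, 1972.

[RuS] M. Rubey, C. Stump, *Crossings and nestings in set partitions of classical types*, Electron. J. Combin. 17 (2010).

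[RW] M. Rubey, B. Westbury, *A combinatorial approach to classical representation theory*, preprint, 2014.

[SaS] B. Sagan, R. Stanley, *Robinson–Schensted algorithms for skew tableaux*, J. Combin. Theory Ser. A 55 (1990), 161–193.

[SeS] L. Serrano, C. Stump, *Maximal fillings of moon polyominoes, simplicial complexes, and Schubert polynomials*, Electron. J. Combin. 19 (2012), Paper 16.

[Si] R. Simion, *A type-B associahedron*, Adv. in Appl. Math. 30 (2003), 2–25.

[STYZ] S. Solotko, K. Tung, M. Yang, Y. Zhang, *Multitriangulations on the half-cylinder*, arXiv:2506.16598.

[STYZ2] S. Solotko, K. Tung, M. Yang, Y. Zhang, *Multitriangulations on ciliated surfaces*, Proceedings of FPSAC 2026, Article 88.

[V] G. Viennot, *Une forme géométrique de la correspondance de Robinson–Schensted*, Lecture Notes in Math. 579, Springer, 1977, 29–58.
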